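\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\title[Ruled varieties, simplicity and connectedness]{Birational transformations of ruled varieties, simplicity and connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
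\begin{abstract}
For every ruled variety $X$, the group $\Bir(X)$ has a smallest non-trivial closed normal subgroup, and this subgroup is connected and topologically simple.

\medskip

\noindent{\sc R\'esum\'e.} Pour toute vari\'et\'e r\'egl\'ee $X$, le groupe $\Bir(X)$ poss\`ede un plus petit sous-groupe normal ferm\'e non trivial; celui-ci est connexe et topologiquement simple.
\end{abstract}

\maketitle

\section{Questions and results}
Throughout, $k$ is an infinite field and $X$ is a geometrically integral $k$-variety. The group $\Bir(X)$ of birational transformations of $X$ carries a Zariski topology, recalled in Section~\ref{Sec:Top}. A non-trivial group with a topology is \emph{topologically simple} if its only closed normal subgroups are $\{1\}$ and itself.

Write $\Cr_n(k)=\Bir(\p^n_k)$. In answer to questions of Mumford \cite{Mu} and Serre \cite{Se}, Blanc \cite{Bl} proved, for $k$ algebraically closed, that $\Cr_2(k)$ is topologically simple and that any two elements of $\Cr_n(k)$ are joined by a rational curve. Blanc and Zimmermann \cite{BZ} extended both statements to all $n$ and all infinite fields. The abstract groups $\Cr_n(\mathbb{C})$, $n\ge2$, are not simple \cite{CL,BLZ}.

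The proof in \cite{BZ} conjugates a transformation by homotheties centred at a point, and so requires $X$ to be rational. The topology of $\Bir(X)$ for arbitrary $X$ has since been studied in \cite{RUS}, and one may ask what becomes of simplicity and connectedness there. The whole group need have neither property: if $C$ is a curve of genus $2$, then $\Bir(C\times\p^n)$ maps onto the finite group $\Aut(C)$.

We answer this for all ruled varieties. Each birational map $X\dasharrow Y\times\p^1$ gives a subgroup $\PSL(2,k(Y))$ of $\Bir(X)$. Let $L(X)$ be the closed subgroup generated by all of these. For $k$ algebraically closed, it is the closed subgroup generated by the connected linear algebraic subgroups of $\Bir(X)$. Our main result is Theorem~\ref{Thm:Simple}:
\begin{quote}
\emph{For every ruled variety $X$, the group $L(X)$ is connected and topologically simple, and it is contained in every non-trivial closed normal subgroup of $\Bir(X)$.}
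\end{quote}
There is no condition on the dimension, the characteristic or the rational points of $X$, and we do not assume that $\Bir(X)$ preserves a fibration. As $L(\p^n)=\Cr_n(k)$, this contains the simplicity theorems of \cite{Bl,BZ}. Over an algebraically closed field, it also reduces the classification of the closed normal subgroups of $\Bir(Y\times\p^n)$ to that of $\Bir(Y)$, for $Y$ not uniruled and $n\geq 2$ (Corollary~\ref{Cor:NonUniruled}).

Two further theorems describe $L(X)$. The first applies to every variety, ruled or not: in the stable group $\bigcup_n\Bir(X\times\A^n)$, the smallest non-trivial closed normal subgroup is the closure of the set of elements joined to the identity by a rational curve (Theorem~\ref{Thm:Stable}). Thus the two properties studied in \cite{Bl} lead, stably, to the same subgroup. The second makes simplicity uniform when $X$ is birational to $Y\times\p^2$, with $Y$ arbitrary: for any two non-trivial $f,g\in\Bir(X)$, the product of their $L(X)$-conjugacy classes is dense in the coset $fg\,L(X)$ (Theorem~\ref{Thm:Two}). Here $\p^2$ cannot be replaced by $\p^1$. We do not determine the quotient $\Bir(X)/L(X)$ in general.

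\smallskip

Section~\ref{Sec:Top} fixes the language of families. Section~\ref{Sec:Prelim} contains a deformation lemma, which is a variant of the normal derivative of \cite{Bl}, and some approximation lemmas. Simplicity is proved in Section~\ref{Sec:Simple}, linear connectedness is treated in Section~\ref{Sec:Connected}, and products of conjugacy classes in Section~\ref{Sec:Two}.

\section{The Zariski topology of $\Bir(X)$}\label{Sec:Top}
The following notions come from \cite{De,Se}; see \cite[\S2]{BZ} for fields that are not algebraically closed.

\begin{defi}
Let $A$ be a $k$-variety. A \emph{morphism} $A\to\Bir(X)$ is a birational self-map of $X\times A$ over $A$ that induces an isomorphism between two open sets, each meeting every fibre of $X\times A\to A$. It gives a map $A(k)\to\Bir(X)$. A subset of $\Bir(X)$ is \emph{closed} if its preimage in $A(k)$ is Zariski closed for every such morphism.
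\end{defi}

Products and inverses of morphisms are morphisms. Hence inversion and left and right multiplications are homeomorphisms, and the closure of a (normal) subgroup is a (normal) subgroup. Since $k$ is infinite, we also have the following.
\begin{enumerate}
\item[$(*)$] Let $U\subset\p^1$ be open and let $\rho\colon U\to\Bir(X)$ be a morphism. A closed set that contains $\rho(\tau)$ for all but finitely many $\tau\in U(k)$ contains $\rho(\tau)$ for all $\tau\in U(k)$.
\end{enumerate}

We describe morphisms from open subsets of $\p^1$ by valuations. Put $F=k(X)$, let $t$ be the coordinate on $\p^1$, and let $\cB$ be the group of birational self-maps of $X\times\p^1$ over $\p^1$. It contains $\Bir(X)$ as the constant families. An element $\varphi\in\cB$ is the same as a $k(t)$-automorphism $\varphi^*$ of $F(t)$, and $(\varphi\psi)^*=\psi^*\varphi^*$. The group $\cB$ acts on the left on the valuations of $F(t)$, by
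\[(\varphi w)(z)=w(\varphi^*z).\]
For a closed point $\tau\in\p^1$, let $v_\tau$ be the order of vanishing along $X\times\{\tau\}$, and write $v=v_0$. We call $\varphi$ \emph{regular at $\tau$} if $\varphi v_\tau=v_\tau$, that is, if $\varphi$ fixes the generic point of $X\times\{\tau\}$ and is a local isomorphism there. If $\tau\in\p^1(k)$, the \emph{value} $\varphi(\tau)\in\Bir(X)$ is then given by the action of $\varphi^*$ on the residue field $F$ of $v_\tau$. The morphisms $U\to\Bir(X)$ are exactly the elements of $\cB$ that are regular at all closed points of $U$.

\begin{lemm}\label{Lem:Criterion}
Let $z_1,\dots,z_m$ generate the field $F$ over $k$. Let $\varphi\in\cB$, $h\in\Bir(X)$ and $\tau\in\p^1(k)$. If $v_\tau(\varphi^*z_i-h^*z_i)>0$ for all $i$, then $\varphi$ is regular at $\tau$ and $\varphi(\tau)=h$.
\end{lemm}
\begin{proof}
We may take $\tau=0$. A unit for $v$ has the form $P(z,t)/Q(z,t)$, where $P,Q$ are polynomials over $k$ and $P(z,0),Q(z,0)\in F^*$. Its image under $\varphi^*$ is a unit with residue $h^*(P(z,0)/Q(z,0))$. Since $\varphi^*t=t$, both assertions follow.
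\end{proof}

\section{Technical preliminaries}\label{Sec:Prelim}
\subsection{The de Jonqui\`eres groups of $X$}
A \emph{ruling} of $X$ is a pair $(K,y)$, where $k\subset K\subset F$ is a subfield, $y$ is transcendental over $K$, and $F=K(y)$. We call $K$ the \emph{base} of the ruling, and $X$ is \emph{ruled} if it has a ruling. The elements of $\Bir(X)$ that act trivially on $K$ form the group $\PGL(2,K)$. Its subgroup $\PSL(2,K)$ is simple \cite[Chapitre II, \S2]{Di} and has trivial centraliser in it. Taking commutators, we see that
\begin{enumerate}
\item[$(**)$] a non-trivial subgroup of $\PGL(2,K)$ normalised by $\PSL(2,K)$ contains $\PSL(2,K)$.
\end{enumerate}

For $a\in K(t)$, the \emph{translation} $u_a\in\cB$ is the identity on $K(t)$ and sends $y$ to $y+a$. It is regular at every closed point $\tau$ with $v_\tau(a)\ge0$, and its value at such a $k$-point is a translation in $\PSL(2,K)$. The translations of the rulings $(K,y)$ and $(K,1/y)$ generate $\PSL(2,K(t))$.

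\begin{defi}
Let $E(X)\subset\Bir(X)$ be the group generated by the $\PSL(2,K)$, and let $\cE\subset\cB$ be the group generated by the $\PSL(2,K(t))$, where $K$ runs through the bases of all rulings. Put
\[L(X)=\overline{E(X)},\qquad E^+(X)=\{\theta(0)\mid \theta\in\cE\text{ regular at }0\}.\]
\end{defi}

Since $\Bir(X)$ permutes the rulings, it normalises these four groups. An element of $\cE$ is a product of translations, so its values at all but finitely many $k$-points lie in $E(X)$. By $(*)$,
\[E(X)\subset E^+(X)\subset L(X).\]

\begin{rema}
If $k$ is algebraically closed, $E(X)$ is the group generated by the connected linear algebraic subgroups of $\Bir(X)$. Indeed, for $a\in K^*$ the $u_{ca}$, $c\in k$, form an additive group. Conversely, a connected linear algebraic group is generated by subgroups $G$ isomorphic to $\mathbb{G}_a$ or $\mathbb{G}_m$. The rational quotient of $X$ by such a $G$ has a rational section \cite[Theorem~10]{Ro}, so its generic fibre is a quotient of $G_K$, where $K=F^G$. Thus $K$ is the base of a ruling, on which $G$ acts by translations or by homotheties with ratio in $k^*$. These ratios are squares, so $G\subset\PSL(2,K)$.
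\end{rema}

\subsection{The deformation lemma}
The normal derivative of \cite[\S3.2]{Bl} is obtained by rescaling a transformation along an invariant hypersurface. On a general ruled variety we have no such hypersurface at our disposal. We rescale instead a family that tends to the identity, and the limit records the normal component of its velocity.

\begin{lemm}\label{Lem:Deformation}
Let $(K,y)$ be a ruling and let $c\colon\A^1\to\Bir(X)$ be a morphism with $c(0)=1$ and $v(c^*y-y)=1$. Then there exist $p\in k$ and $b\in K^*$ with the following property. If $\alpha\in\PSL(2,K(t))$ is given by $y\mapsto p+t^2y$, then
\[\rho=\alpha^{-1}\,c(t^2)\,\alpha\]
is a morphism $\A^1\to\Bir(X)$ and $\rho(0)=u_b$.
\end{lemm}
\begin{proof}
Let $z_1,\dots,z_m$ generate $K$ over $k$, and put $z_0=y$. As $c(0)=1$, we can write
\[c^*z_i=z_i+tR_i(y,t),\qquad R_i=A_i/B_i\qquad(0\le i\le m),\]
with $A_i,B_i\in K[y,t]$ and $B_i(y,0)\ne0$. By hypothesis $A_0(y,0)\neq0$. Choose $p\in k$ such that $A_0(p,0)$ and all the $B_i(p,0)$ are non-zero, and put $b=R_0(p,0)$. Then
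\[\rho^*y=y+R_0(p+t^2y,t^2),\qquad \rho^*z_i=z_i+t^2R_i(p+t^2y,t^2)\quad(i\ge1).\]
These are integral for $v$, with residues $y+b$ and $z_i$. By Lemma~\ref{Lem:Criterion}, $\rho$ is regular at $0$ with value $u_b$. On $\A^1\setminus\{0\}$ its three factors are regular.
\end{proof}

\subsection{Approximation at finitely many places}
This subsection is used only in Section~\ref{Sec:Two}. A \emph{place over $\tau\in\p^1(k)$} is a valuation $w=\varphi v_\tau$ with $\varphi\in\cB$. Let $I_w\subset\cB$ be the group of elements that fix $w$ and act trivially on its residue field. Then $I_{\varphi w}=\varphi I_w\varphi^{-1}$. We write $\alpha\equiv_w\alpha'$ if $\alpha^{-1}\alpha'\in I_w$. This implies $\alpha w=\alpha'w$, and we have the rules
\begin{equation}\label{Eq:Rules}
\alpha\equiv_w\alpha',\quad \beta\equiv_{\alpha w}\beta'
\quad\Longrightarrow\quad
\beta\alpha\equiv_w\beta'\alpha',\quad \alpha^{-1}\equiv_{\alpha w}\alpha'^{-1}.
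\end{equation}
If $\alpha$ is regular at $\tau$, then $\alpha\equiv_{v_\tau}\alpha'$ says that $\alpha'$ is regular at $\tau$ with the same value.

\begin{lemm}\label{Lem:Continuity}
Let $(K,y)$ be a ruling, $w$ a place and $a,b\in K(t)$. There is an integer $N$, depending only on the ruling and on $w$, such that $w(b-a)\geq N$ implies $u_b\equiv_wu_a$.
\end{lemm}
\begin{proof}
We may assume $a=0$. Write $w=\varphi v_\tau$, let $z_1,\dots,z_m$ generate $F$, and put $z_i'=(\varphi^*)^{-1}z_i$. Then
\[v_\tau\bigl((\varphi^{-1}u_b\varphi)^*z_i-z_i\bigr)=w(u_b^*z_i'-z_i').\]
Write $z'_i=R_i(y)$, where $R_i$ is a rational function with coefficients in $K(t)$. Field operations are continuous for $w$, so $w(R_i(y+b)-R_i(y))>0$ when $w(b)$ is large. By Lemma~\ref{Lem:Criterion} we then have $\varphi^{-1}u_b\varphi\in I_{v_\tau}$.
\end{proof}

The restriction of a place to $K(t)$ is a valuation with value group $\mathbb{Z}$. Distinct restrictions are therefore inequivalent, and the weak approximation theorem applies to them. We use this to change the parameters of translations, much as in the ``replicas'' of \cite{AFKKZ}.

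\begin{lemm}\label{Lem:Cutoff}
Let $\beta=\beta_m\cdots\beta_1$, where $\beta_i$ is a translation of a ruling with base $K_i$. Let $w_0$ be a place, put $w_i=\beta_iw_{i-1}$, and let $W$ be a finite set of places. Suppose that, for each $i$, no element of $W$ has the same restriction to $K_i(t)$ as $w_{i-1}$. Then there is $H\in\cE$ such that $H\equiv_{w_0}\beta$ and $H\in I_w$ for all $w\in W$.
\end{lemm}
\begin{proof}
Write $\beta_i=u_{a_i}$. By weak approximation, choose $b_i\in K_i(t)$ close to $a_i$ for $w_{i-1}$ and close to $0$ for all $w\in W$. By Lemma~\ref{Lem:Continuity} and \eqref{Eq:Rules}, $H=u_{b_m}\cdots u_{b_1}$ has the required properties.
\end{proof}

\begin{lemm}\label{Lem:Global}
Suppose $\dim X\ge2$. Let $S\subset\p^1(k)$ be finite and put $U=\p^1\setminus S$. For each $\tau\in S$, let $\alpha_\tau\in\cE$ and let $W_\tau$ be a finite set of places over $\tau$. Then there is a morphism $\alpha\colon U\to\Bir(X)$, sending $U(k)$ into $E(X)$, such that $\alpha\equiv_w\alpha_\tau$ for all $\tau\in S$ and $w\in W_\tau$.
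\end{lemm}
\begin{proof}
After inserting trivial factors we have $\alpha_\tau=u_{a_{m,\tau}}\cdots u_{a_{1,\tau}}$, where the ruling of the $i$-th factor, with base $K_i$, is independent of $\tau$. We look for $\alpha=u_{b_m}\cdots u_{b_1}$. By Lemma~\ref{Lem:Continuity} and \eqref{Eq:Rules}, it suffices that each $b_i\in K_i(t)$ satisfy two conditions:
\begin{enumerate}
\item[(a)] for each $\tau\in S$, it is close to $a_{i,\tau}$ at finitely many given places over $\tau$;
\item[(b)] $v_\sigma(b_i)\ge0$ for every closed point $\sigma\in U$.
\end{enumerate}
Places over different points already differ on $k(t)$, so weak approximation gives some $b\in K_i(t)$ satisfying (a). Let $\Sigma$ be the finite set of $\sigma\in U$ with $v_\sigma(b)<0$. Choose $z\in k(t)^*$ with a zero at each point of $S$ and a pole at each point of $\Sigma$, and choose $P\in K_i$ transcendental over $k$. For every closed point $\sigma$ and every $N\ge 1$,
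\[v_\sigma(1+Pz^N)=\min(0,Nv_\sigma(z));\]
when $v_\sigma(z)=0$ this holds because the residue of $z$ is algebraic over $k$ and that of $P$ is not. Hence $b_i=b/(1+Pz^N)$ satisfies (b) for large $N$. It tends to $b$ at every place over $S$, so it also satisfies (a) for large $N$.
\end{proof}

\section{Simplicity of $L(X)$}\label{Sec:Simple}
For $X=\p^n$ and $N$ normal in the whole group, the conclusion of the next proposition is in \cite[Proposition~4.1]{Bl}. Commutators with translations are also used for polynomial automorphisms in \cite{Bl2}.

\begin{prop}\label{Prop:Key}
Let $(K,y)$ be a ruling of $X$. Every non-trivial closed subgroup $N\subset\Bir(X)$ normalised by $\PSL(2,K)$ contains $\PSL(2,K)$.
\end{prop}
\begin{proof}
By $(**)$, it suffices to show that $N\cap\PGL(2,K)\neq\{1\}$. Take $f\in N$ with $f\ne1$. We may assume $f\notin\PGL(2,K)$, so that $f^*r\neq r$ for some $r\in K$. For $a\in K$, consider the morphism $\A^1\to\Bir(X)$ given by
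\[c=u_{-at}\,f^{-1}\,u_{at}\,f.\]
It sends $\A^1(k)$ into $N$, and $c(0)=1$. Let $\partial$ be the $K$-derivation $\partial/\partial y$ of $F$. For $z\in F$ we have $u_{at}^*z\equiv z+ta\,\partial z \pmod{t^2}$ in the valuation ring of $v$. Therefore
\[c^*y=f^*u_{at}^*(f^*)^{-1}(y-at)\equiv y+t\,(e\cdot f^*a-a)\pmod{t^2},\]
where $e=f^*\bigl(\partial((f^*)^{-1}y)\bigr)\in F$ does not depend on $a$. Take $a=1$ if $e\ne1$, and $a=r$ if $e=1$. In both cases $v(c^*y-y)=1$.

Let $\rho$ and $b\in K^*$ be given by Lemma~\ref{Lem:Deformation}. For $\tau\in k^*$, the element $\rho(\tau)$ is conjugate under $\PSL(2,K)$ to $c(\tau^2)$, so it lies in $N$. By $(*)$, $N$ contains the non-trivial translation $\rho(0)=u_b$.
\end{proof}

\begin{theo}\label{Thm:Simple}
Let $X$ be a ruled variety. Every non-trivial closed subgroup of $\Bir(X)$ normalised by $E(X)$ contains $L(X)$. The group $L(X)$ is the smallest non-trivial closed normal subgroup of $\Bir(X)$, and it is connected and topologically simple.
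\end{theo}
\begin{proof}
For the first assertion, apply Proposition~\ref{Prop:Key} to every ruling. It applies to the closed normal subgroups of $\Bir(X)$, and also to those of $L(X)$, which are closed in $\Bir(X)$. The group $L(X)$ is closed, normal and non-trivial, so only its connectedness remains. An element $u_{a_m}\cdots u_{a_1}$ of $E(X)$ is joined to $1$ inside $E(X)$ by the morphism $t\mapsto u_{ta_m}\cdots u_{ta_1}$. Since $\A^1(k)$ is connected, so are $E(X)$ and its closure.
\end{proof}

In particular, for $X$ ruled, $\Bir(X)$ is topologically simple if and only if $E(X)$ is dense. This holds for $X=\p^1$, since $\PSL(2,k)$ is dense in $\PGL(2,k)$. For $\p^n$, $n\geq2$, it follows from the next lemma, whose proof is that of \cite[\S3]{BZ} carried out over a function field.

\begin{lemm}\label{Lem:Cremona}
If $X=Y\times\p^n$ with $n\ge2$, then $\Cr_n(k(Y))\subset E^+(X)$.
\end{lemm}
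\begin{proof}
Write $F=K_0(x_1,\dots,x_n)$ with $K_0=k(Y)$. The group $\cE$ contains the translations of $\A^n_{K_0(t)}$ and the elementary matrices, hence $\SL(n,K_0(t))$. The map $x\mapsto(x_1,x_1x_2,x_3,\dots)$ conjugates $\mathrm{diag}(\lambda,\lambda^{-1},1,\dots)$ to $\mathrm{diag}(\lambda,1,1,\dots)$. So $\cE$ contains the whole affine group over $K_0(t)$.

Let $h\in\Cr_n(K_0)$. Choose $p\in k^n$ at which $h$ is a local isomorphism of $\A^n_{K_0}$, with derivative $D\in\GL(n,K_0)$. Put $\alpha(x)=p+t^2x$ and $\alpha'(x)=h(p)+t^2Dx$. By Taylor's formula and Lemma~\ref{Lem:Criterion}, $\alpha'^{-1}h\alpha$ is regular at $0$ with value $1$. Hence $h(\alpha'^{-1}h\alpha)^{-1}=(h\alpha^{-1}h^{-1})\alpha'\in\cE$ has value $h$ at $0$.
\end{proof}

\begin{coro}\label{Cor:NonUniruled}
Suppose that $k$ is algebraically closed. Let $X=Y\times\p^n$, where $n\geq2$ and $Y$ is not uniruled. Then $L(X)=\Cr_n(k(Y))$, and the non-trivial closed normal subgroups of $\Bir(X)$ are exactly the groups $\Cr_n(k(Y))\rtimes M$, with $M$ closed and normal in $\Bir(Y)$.
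\end{coro}
\begin{proof}
As $Y$ is not uniruled, the projection $X\to Y$ contracts the general fibre of every ruling. So $k(Y)$ is contained in every base, and it is the field of invariants of $E(X)$. It is therefore preserved by $\Bir(X)$, which gives a homomorphism $\pi\colon\Bir(X)\to\Bir(Y)$ with kernel $\Cr_n(k(Y))$.

For a fibration with geometrically integral generic fibre, the action of the fibration-preserving transformations on the base is a continuous homomorphism \cite[Theorem~1.6]{RUS}, and points of $\Bir(Y)$ are closed \cite[Proposition~2.1]{RUS}. Thus $\pi$ is continuous and $\ker\pi$ is closed. By Lemma~\ref{Lem:Cremona}, $\ker\pi=L(X)$. Moreover $\pi$ has the continuous section $h\mapsto h\times\id$. We conclude by Theorem~\ref{Thm:Simple}.
\end{proof}

\section{Linear connectedness}\label{Sec:Connected}
Following \cite[\S5]{Bl}, let $R(X)$ be the set of $h\in\Bir(X)$ for which there are an open set $U\subset\A^1$ containing $0$ and $1$, and a morphism $\rho\colon U\to\Bir(X)$ with $\rho(0)=1$ and $\rho(1)=h$. Such morphisms can be multiplied, inverted and conjugated, so $R(X)$ is a normal subgroup. We saw above that $E(X)\subset R(X)$. There is a converse after adding one variable.

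\begin{prop}\label{Prop:OneMore}
For every $X$ and every $h\in R(X)$, the transformation $h\times\id$ lies in $E^+(X\times\A^1)$, hence in $L(X\times\A^1)$.
\end{prop}
\begin{proof}
Let $\rho$ join $1$ to $h$. Regard it as a single element of $\Bir(X\times\A^1)$, namely
\[H\colon(x,y)\mapsto(\rho(y)(x),y).\]
For $p\in\{0,1\}$, put $\alpha_p(x,y)=(x,p+t^2y)$. Then
\[\alpha_p^{-1}H\alpha_p\colon(x,y)\mapsto(\rho(p+t^2y)(x),y).\]
As $\rho$ is regular at $p$, for $z\in F$ we have $H^*z=A(y)/B(y)$ with $A,B\in F[y]$, $B(p)\ne0$ and $A(p)/B(p)=\rho(p)^*z$. By Lemma~\ref{Lem:Criterion}, $\alpha_p^{-1}H\alpha_p$ is regular at $t=0$ with value $\rho(p)\times\id$. Hence
\[(\alpha_1^{-1}H\alpha_1)(\alpha_0^{-1}H\alpha_0)^{-1}=\alpha_1^{-1}\,(H\alpha_1\alpha_0^{-1}H^{-1})\,\alpha_0\]
has value $h\times\id$ at $0$. The right-hand side lies in the group $\cE$ of $X\times\A^1$, since $H$ normalises this group.
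\end{proof}

Let $\Bir_\infty(X)$ be the union of the groups $\Bir(X\times\A^n)$ under the continuous inclusions $h\mapsto h\times\id$. A subset is declared closed if its intersection with each of these groups is closed. Inversion and left and right multiplications are again homeomorphisms. Let $R_\infty(X)$ be the union of the $R(X\times\A^n)$; it is a non-trivial connected normal subgroup.

\begin{theo}\label{Thm:Stable}
For every variety $X$, ruled or not, the closure of $R_\infty(X)$ is topologically simple, and it is the smallest non-trivial closed normal subgroup of $\Bir_\infty(X)$. In particular, $\Bir_\infty(X)$ is topologically simple if and only if the elements joined to the identity by a rational curve are dense.
\end{theo}
\begin{proof}
Let $N\neq\{1\}$ be a closed subgroup normalised by $R_\infty(X)$. For all large $n$, the group $N\cap\Bir(X\times\A^{n+1})$ is non-trivial, closed and normalised by $E(X\times\A^{n+1})$. It contains $L(X\times\A^{n+1})$ by Theorem~\ref{Thm:Simple}, and hence $R(X\times\A^n)$ by Proposition~\ref{Prop:OneMore}. So $N$ contains the closure of $R_\infty(X)$, and all the assertions follow.
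\end{proof}

\begin{rema}
Proposition~\ref{Prop:OneMore} shows that $L(Y\times\p^n)$, $n\ge1$, acts non-trivially on $k(Y)$ as soon as $R(Y)\neq\{1\}$, in contrast with Corollary~\ref{Cor:NonUniruled}. In characteristic different from $2$ this happens for every $Y$ birational to a conic bundle, for instance a smooth complex cubic threefold: the Cayley transform provides rational curves in the automorphism group of the generic conic.
\end{rema}

\section{Uniform simplicity for $Y\times\p^2$}\label{Sec:Two}
We now assume that $X$ is birational to $Y\times\p^2$, and write $F=K_0(x_1,x_2)$ with $K_0=k(Y)$. The method is modelled on the displacement arguments for groups of homeomorphisms \cite{An}, with places in the role of disjoint open sets. Call a place $w$ over $0$ \emph{far} if $w(x_1)<0$ and $w(x_2)<0$.

\begin{lemm}\label{Lem:Far}
For each $f\in\Bir(X)\setminus\{1\}$ there is $\alpha\in\cE$ such that $\alpha^{-1}f\alpha\, v$ is far.
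\end{lemm}
\begin{proof}
We first arrange that $f^*x_j\neq x_j$ for $j=1,2$. Choose $r\in K_0\cup\{x_1,x_2\}$ with $f^*r\ne r$. Put $x_j'=x_j+r$ if $f^*x_j=x_j$, and $x_j'=x_j$ otherwise. Then $f^*x_j'\ne x_j'$ for both $j$. There is a product $e\in E(X)$ of at most two translations with $e^*x_j=x_j'$, and we replace $f$ by $efe^{-1}$.

Choose $p\in k^2$ at which the two functions $D_j=f^*x_j-x_j\in K_0(x_1,x_2)$ are defined and non-zero. Let $\alpha\in\cE$ be the map $x\mapsto p+t^2x$ over $K_0(t)$. Then
\[(\alpha^{-1}f\alpha)^*x_j=x_j+t^{-2}D_j(p+t^2x)\]
has valuation $-2$ for $v$.
\end{proof}

\begin{lemm}\label{Lem:Glue}
Let $\beta\in\cE$, and let $w$ be a place such that $w$ and $\beta w$ are far. Then there is $H\in\cE\cap I_v$ with $H\equiv_w\beta$.
\end{lemm}
\begin{proof}
Write $\beta=\beta_m\cdots\beta_1$ as a product of translations, with bases $K_1,\dots,K_m$. Put $w_0=w$ and $w_i=\beta_iw_{i-1}$. The hypothesis of Lemma~\ref{Lem:Cutoff} may fail for $W=\{v\}$, so we first move $v$ to a place for which it holds.

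Let $d=\dim X$. Choose a transcendence basis of each $K_i$ over $k$, and then a point $p\in k^2$ at which all these elements of $K_0(x_1,x_2)$ are defined. The basis of $K_i$ has $d-1$ elements, while $K_0$ has transcendence degree $d-2$. So their values at $p$ satisfy a non-zero polynomial relation over $k$. This gives a non-zero $P_i\in K_i$ that is defined and vanishes at $p$.

Choose $M\ge 1$ with $2M>w_{i-1}(P_i)$ for all $i$, and let $\varepsilon\in\cE$ be the map $x\mapsto p+t^{2M}x$. Then
\[(\varepsilon v)(P_i)=v\bigl(P_i(p+t^{2M}x)\bigr)\ge2M>w_{i-1}(P_i).\]
By Lemma~\ref{Lem:Cutoff}, there is $H'\in\cE\cap I_{\varepsilon v}$ with $H'\equiv_w\beta$.

Next write $\varepsilon=\varepsilon_2\varepsilon_1$, where $\varepsilon_j$ changes only $x_j$. The map $\varepsilon_1$ is a product of translations with base $K_0(x_2)$. Applied successively to $v$, they give places that all take the value $0$ on $x_2$. The map $\varepsilon_2$ is a product of translations with base $K_0(x_1)$. Applied successively to $\varepsilon_1v$, they give places that all take the value $v(p_1+t^{2M}x_1)\ge0$ on $x_1$. Since $w$ and $\beta w$ are far, Lemma~\ref{Lem:Cutoff} applies to this factorisation of $\varepsilon$, with initial place $v$ and $W=\{w,\beta w\}$. It gives $\delta\in\cE\cap I_w\cap I_{\beta w}$ with $\delta v=\varepsilon v$.

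Put $H=\delta^{-1}H'\delta$. It lies in $\delta^{-1}I_{\delta v}\delta=I_v$, and $H\equiv_w\beta$ by \eqref{Eq:Rules}.
\end{proof}

\begin{theo}\label{Thm:Two}
Let $X$ be birational to $Y\times\p^2$, and let $f,g\in\Bir(X)\setminus\{1\}$.
\begin{enumerate}
\item Let $S\subset\p^1(k)$ be finite, and choose $h_\tau\in fg\,E^+(X)$ for each $\tau\in S$. Then there are morphisms $a,b\colon\p^1\setminus S\to\Bir(X)$, with values in $E(X)$, such that $afa^{-1}\,bgb^{-1}$ extends to a morphism $\p^1\to\Bir(X)$ with value $h_\tau$ at each $\tau\in S$.
\item The closure of $\{afa^{-1}\,bgb^{-1}\mid a,b\in E(X)\}$ is the coset $fg\,L(X)$. The same holds with $a,b\in L(X)$.
\end{enumerate}
\end{theo}
\begin{proof}
We begin with the single point $\tau=0$. Let $h=fg\,\theta(0)$, where $\theta\in\cE$ is regular at $0$, and put $\eta=fg\theta$. By Lemma~\ref{Lem:Far}, applied to $g$ and to $f^{-1}$, there are $\cE$-conjugates $\varphi$ of $g$ and $\gamma$ of $f$ such that $w=\varphi v$ and $\gamma^{-1}v$ are far. Put
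\[\beta=\gamma^{-1}\eta\,\varphi^{-1}.\]
Modulo $\cE$, which is normalised by $\Bir(X)$, this is $f^{-1}(fg)g^{-1}=1$. So $\beta\in\cE$. Moreover $\beta w=\gamma^{-1}\eta v=\gamma^{-1}v$ is far. Lemma~\ref{Lem:Glue} gives $H\in\cE\cap I_v$ with $H\equiv_w\beta$. By \eqref{Eq:Rules}, and since $\eta v=v$,
\[(H^{-1}\gamma H)\,\varphi\equiv_v\gamma\beta\varphi=\eta.\]
The left-hand side is the product of an $\cE$-conjugate of $f$ and an $\cE$-conjugate of $g$. It is regular at $0$ with value $h$.

The group $\cE$ is unchanged by automorphisms of $\p^1_k$. For each $\tau\in S$ we thus find $a_\tau,b_\tau\in\cE$ such that $a_\tau fa_\tau^{-1}\,b_\tau gb_\tau^{-1}$ is regular at $\tau$ with value $h_\tau$. Put $w_\tau=b_\tau gb_\tau^{-1}v_\tau$. By Lemma~\ref{Lem:Global} there are morphisms $a,b$ on $\p^1\setminus S$, with values in $E(X)$, such that for all $\tau\in S$
\[b\equiv b_\tau\ \text{ at }\ b_\tau^{-1}v_\tau\ \text{ and }\ gb_\tau^{-1}v_\tau,\qquad
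a\equiv a_\tau\ \text{ at }\ a_\tau^{-1}w_\tau\ \text{ and }\ fa_\tau^{-1}w_\tau.\]
By \eqref{Eq:Rules}, $afa^{-1}\,bgb^{-1}\equiv_{v_\tau}a_\tau fa_\tau^{-1}\,b_\tau gb_\tau^{-1}$. This proves (1).

Both sets in (2) lie in the closed set $fg\,L(X)$, because $L(X)$ is normal. By (1) and $(*)$ their closures contain $fg\,E(X)$, hence $fg\,L(X)$.
\end{proof}

\begin{rema}
One conjugacy class is never enough: its closure cannot contain $L(X)$. Take $X$ projective. Xie \cite{Xi} proves that the first dynamical degree $\lambda_1$ is Zariski lower semi-continuous in every family of dominant rational self-maps of geometrically integral projective varieties, flat over an integral noetherian base. So $\{h\mid\lambda_1(h)\le\lambda_1(f)\}$ is closed, and it contains the class of $f$. But $E(X)$ contains the maps $(x_1,x_2)\mapsto(x_2,x_2^m-x_1)$, for which $\lambda_1\ge m$.
\end{rema}

\begin{rema}
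Theorem~\ref{Thm:Two} can fail for $Y\times\p^1$. Let $k$ be algebraically closed, let $Y$ be a curve of genus $2$ with hyperelliptic involution $\iota$, and put $K=k(Y)$ and $f=g=\iota\times\id$. Then $E(X)=\PSL(2,K)$. For $h\in\PGL(2,K)$, put $j(h)=\mathrm{tr}(h)^2/\det(h)\in K$. If $h=f_1f_2$, where $f_1,f_2$ are $E(X)$-conjugates of $f$, then $f_1hf_1^{-1}=h^{-1}$, so $\iota^*j(h)=j(h)$.

This condition defines a closed subset of the closed subgroup $\PGL(2,K)$. Indeed, in a family parametrised by $A$, the function $j$ is rational on $Y\times A$ and defined at the generic point of each $Y\times\{a\}$, as one sees by computing the matrix from the images of three general constant sections. This closed set does not contain $\PSL(2,K)$, on which $j$ takes every square value.
\end{rema}

\begin{rema}
If $k$ is a local field and $X$ is projective, $\Bir(X)$ is a topological group for a Euclidean topology in which all morphisms are continuous (\cite{BF} for $\p^n$, \cite{Sc} in general). Property $(*)$ holds for it as well. Hence Theorem~\ref{Thm:Simple}, apart from connectedness, and Theorem~\ref{Thm:Two} hold for this topology with the same proofs, $L(X)$ being now the Euclidean closure of $E(X)$.
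\end{rema}

\end{document}
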